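\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\ind}[2]{#1\langle #2\rangle}
\newcommand{\exchange}[2]{%
\begin{tikzpicture}[>=stealth,scale=0.9,
  pt/.style={circle,fill,inner sep=1.6pt},
  bl/.style={->,very thick},rd/.style={->,dashed}]
\node[pt,label=left:$y$] (y) at (0,0){};
\node[pt] (ym) at (1,0){};
\node[pt,label=below right:$y'$] (yp) at (2,0){};
\node[pt,label=below left:$x'$] (xp) at (3.8,0){};
\node[pt] (xm) at (4.8,0){};
\node[pt,label=right:$x$] (x) at (5.8,0){};
\node[pt,label=above:$t$] (t) at (2.9,1.6){};
\draw[bl] (y)--(ym); \draw[bl] (ym)--(yp); \draw[bl] (yp)--(xp);
\draw[bl] (xp)--(xm); \draw[bl] (xm)--(x);
\draw[rd] (t)--(yp); \draw[rd] (xp)--(t);
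\draw[#1] (yp) to[bend left=50] (y); \draw[#1] (x) to[bend left=50] (xp);
\draw[#2] (t)--(y); \draw[#2] (x)--(t);
\end{tikzpicture}}

\title{A short proof of the strong arc decomposition theorem\\ for split digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph has a {\bf strong arc decomposition} if its arcs can be divided between two strong spanning subdigraphs. A {\bf split digraph} consists of an independent set $V_1$, a semicomplete digraph on a set $V_2$, and arcs between the two sets. Bang-Jensen and Wang proved that a 2-arc-strong split digraph has a strong arc decomposition whenever all vertices of $V_1$ have in- and out-degree at least 3. We give a short proof of this theorem, which also yields a polynomial algorithm. A count of arcs shows that the degrees in $V_1$ can be lowered to exactly 3, so that Mader's splitting theorem applies. An exchange of at most four arcs per vertex then makes any two arc-disjoint strong subdigraphs containing $V_2$ spanning.
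\end{abstract}

\noindent{\bf Keywords:} split digraph; semicomplete digraph; strong arc decomposition; splitting off

\section{Introduction}\label{intro}

We use the terminology of \cite{BG}. Loops never occur, and parallel arcs occur only in directed multigraphs. A directed multigraph is {\bf semicomplete} if any two of its vertices are adjacent, and {\bf $k$-arc-strong} if at least $k$ arcs leave every non-empty proper subset of its vertices. It is {\bf strong} if this holds for $k=1$. A {\bf strong arc decomposition} of $D=(V,A)$ is a partition of $A$ into sets $A_1,A_2$ such that $(V,A_1)$ and $(V,A_2)$ are both strong. The central question about these decompositions is due to Bang-Jensen and Yeo.

\begin{conj}\cite{BY}
For some integer $K$, all $K$-arc-strong digraphs have a strong arc decomposition.
\end{conj}

They settled the semicomplete case. Let $S_4$ be the digraph formed by the cycle $v_1v_2v_3v_4v_1$ and the two 2-cycles $v_1v_3v_1$ and $v_2v_4v_2$.

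\begin{thm}\cite{BY}\label{thm-BY}
Among the 2-arc-strong semicomplete digraphs, $S_4$ is the only one without a strong arc decomposition.
\end{thm}

Similar characterizations were later found for locally semicomplete digraphs \cite{BH}, and for semicomplete directed multigraphs and semicomplete compositions \cite{BGY}.

We write $D=(V_1,V_2;A)$ for a {\bf split digraph}: its vertices are partitioned into non-empty sets $V_1$ and $V_2$, the set $V_1$ is independent, and the induced subdigraph $\ind{D}{V_2}$ is semicomplete. Our purpose is to give a short proof of the following theorem of Bang-Jensen and Wang.

\begin{thm}\cite{BW}\label{thm-main}
Let $D=(V_1,V_2;A)$ be a 2-arc-strong split digraph with $d^+(t)\geq 3$ and $d^-(t)\geq 3$ for all $t\in V_1$. Then $D$ has a strong arc decomposition.
\end{thm}

\begin{coro}\cite{BW}
All 3-arc-strong split digraphs have a strong arc decomposition.
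\end{coro}

We keep the general plan of \cite{BW}, which is to split off arcs at $V_1$, decompose the resulting semicomplete multigraph on $V_2$, and lift the decomposition back to $D$. The danger is that one of the two subdigraphs takes all the arcs at some vertex of $V_1$. Bang-Jensen and Wang prevent this by splitting off at most two pairs of arcs at each vertex, except in one special configuration. Finding such a splitting is the main part of their proof. It takes the nice decompositions of \cite{BHY}, an extremal system of paths and a long case analysis. Ai, He, Li, Qin and Wang \cite{AHLQW} developed this method further and characterized the split digraphs with a strong arc decomposition. Their characterization is not reproved here.

Our main observation is that the danger need not be prevented, because it can be repaired afterwards. By Lemma \ref{lem-exchange}, \emph{any} two arc-disjoint strong subdigraphs containing $V_2$ can be made spanning. The corresponding lemmas in \cite{BW} and \cite{AHLQW} (the ``pending decompositions'' of the latter) need unused arcs at the missing vertices. Once this requirement is gone, every splitting that preserves 2-arc-connectivity will do, and we never have to examine the structure of $\ind{D}{V_2}$.

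To obtain a splitting we balance the degrees in $V_1$ by deleting arcs, and then use Mader's theorem \cite{Mader}. Zhou, Bang-Jensen and Gao \cite[Lemma 3.1]{ZBG} used the same two steps for dense digraphs, including the fact that maximal tight sets are disjoint. Their hypotheses force a single maximal tight set and leave unused arcs at the vertex. In our setting there can be several tight sets, and they are handled by the count in Lemma \ref{lem-trim}.

Section \ref{sec-prelim} contains the two known results that we need. The first is the multigraph version of Theorem \ref{thm-BY}, on which \cite{BW} and \cite{AHLQW} also rely. It is the only result that we use without proof. The second is Mader's theorem. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, and Section \ref{sec-remarks} contains some remarks and a problem.

\section{Preliminaries}\label{sec-prelim}

Paths and cycles are directed, and a path may consist of one vertex. For a vertex set $X$, let $d^+(X)$ and $d^-(X)$ be the numbers of arcs leaving and entering $X$. Let $d(X,Y)$ be the number of arcs between $X\setminus Y$ and $Y\setminus X$, in either direction. We use the familiar identity
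\begin{equation}\label{eq-sub}
d^+(X)+d^+(Y)=d^+(X\cap Y)+d^+(X\cup Y)+d(X,Y),
\end{equation}
which also holds for $d^-$.

\subsection{Semicomplete directed multigraphs}

The following extension of Theorem \ref{thm-BY} is due to Bang-Jensen, Gutin and Yeo.

\begin{thm}\cite[Theorem 3.3]{BGY}\label{thm-multi}
Let $H$ be a 2-arc-strong semicomplete directed multigraph. Suppose that $H$ is neither $S_4$ nor obtained from $S_4$ by adding arcs parallel to existing ones. Then $H$ has a strong arc decomposition, and one can be found in polynomial time.
\end{thm}

Four exceptions are listed in \cite{BGY}, while the statement of the result in \cite{AHLQW} lists seven. Every one of them has the form excluded above, so the exact list does not matter here.

\subsection{Splitting off at a balanced vertex}

To {\bf split off} two arcs $ut,tv$ is to replace them by a new arc $uv$, or simply to delete them if $u=v$. To {\bf lift} the new arc is to replace it by the path $utv$ again. We need the case $k=2$ of Mader's theorem on $k$-arc-strong multigraphs. For completeness we recall the standard uncrossing proof; see \cite[Section 14.1]{BG}.

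\begin{thm}\cite{Mader}\label{thm-mader}
Let $G$ be a 2-arc-strong directed multigraph on at least three vertices, and let $t$ be a vertex with $d^+(t)=d^-(t)$. Then all the arcs at $t$ can be split off in pairs so that the resulting directed multigraph on $U=V(G)-t$ is 2-arc-strong.
\end{thm}

\begin{proof}
We split off one pair at a time, preserving the property that $d^+(X),d^-(X)\geq2$ for all non-empty $X\subsetneq U$. Suppose that currently $d^+(t)=d^-(t)=r\geq1$, and fix an arc $tv$. Call $X$ \emph{critical} if $v\in X\subsetneq U$ and $d^+(X)=2$ or $d^-(X)=2$. Splitting off $ut,tv$ lowers $d^+(X)$ and $d^-(X)$ by one if $u,v\in X\subseteq U$, and does not affect the other subsets of $U$. So we need an in-neighbor $u$ of $t$ that lies in no critical set.

Let $w(X)$ be the number of arcs between $t$ and $X\subseteq U$. Then
\[
d^-(U\setminus X)=d^+(X)+r-w(X)\quad\text{and}\quad d^+(U\setminus X)=d^-(X)+r-w(X),
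\]
so $w(X)\leq r$ for every critical $X$. As $w(X)$ counts the arc $tv$, no critical set contains all in-neighbors of $t$. It therefore suffices to show that there is at most one maximal critical set.

Suppose that $X$ and $Y$ are two such sets. Since $v\in X\cap Y$, we have $w(X\cup Y)<2r=w(U)$, and so $X\cup Y\neq U$. If $d^+(X)=d^+(Y)=2$ or $d^-(X)=d^-(Y)=2$, then $X\cup Y$ is critical by \eqref{eq-sub}, contrary to maximality. Hence we may assume that $d^+(X)=d^-(Y)=2$. Apply \eqref{eq-sub} to $X$ and $V(G)\setminus Y$. Its last term counts the arc $tv$, so $4\geq d^+(X\setminus Y)+d^-(Y\setminus X)+1\geq5$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{sec-proof}

The first lemma lets us balance the degrees in $V_1$.

\begin{lem}\label{lem-trim}
Let $D$ be a 2-arc-strong digraph and let $t$ be a vertex whose in-neighbors are pairwise adjacent. If $d^-(t)\geq4$, then $D-e$ is 2-arc-strong for some arc $e$ entering $t$.
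\end{lem}

\begin{proof}
Call a set $X\subseteq V(D)-t$ \emph{tight} if $d^+(X)=2$. Suppose that no arc entering $t$ can be deleted. Then each of these arcs leaves a tight set. If two tight sets meet, then their intersection and union are non-empty and avoid $t$, so the union is tight by \eqref{eq-sub}. Hence the maximal tight sets are pairwise disjoint.

Let $X_1,\ldots,X_m$ be the maximal tight sets that contain an in-neighbor of $t$. In total, $2m$ arcs leave these sets. They include all arcs entering $t$. They also include an arc between $X_i$ and $X_j$ for all $i<j$, because the in-neighbors of $t$ are pairwise adjacent. Thus
\[
d^-(t)\leq 2m-\binom m2=\frac{m(5-m)}2\leq3,
\]
a contradiction.
\end{proof}

The second lemma shows that only the vertices of $V_2$ need to be connected.

\begin{lem}\label{lem-exchange}
Let $D=(V_1,V_2;A)$ be a split digraph with $d^+(t),d^-(t)\geq3$ for all $t\in V_1$. If $D$ has two arc-disjoint strong subdigraphs, each containing all vertices of $V_2$, then $D$ has a strong arc decomposition.
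\end{lem}

\begin{proof}
Choose two such subdigraphs $R,B$ with $|V(R)|+|V(B)|$ maximum. If both are spanning, we add the unused arcs to $R$ and are done. So suppose, by symmetry, that some $t\in V_1$ is not in $B$. Delete arcs from $B$ for as long as it remains strong. Then add to $R$ the vertex $t$, all arcs at $t$, and all arcs of $\ind{D}{V_2}$ that are not in $B$. The two subdigraphs are still strong and arc-disjoint. Call the arcs of $R$ \emph{red} and those of $B$ \emph{blue}.

Let $X$ be a set of three in-neighbors of $t$, and let $Y$ be a set of three out-neighbors of $t$. These sets may intersect. Three pairwise adjacent vertices carry a transitive triangle or a 3-cycle. There is no blue transitive triangle $ab,bc,ac$, since $ac$ could be deleted from $B$. Hence each of $\ind DX$ and $\ind DY$ contains a red arc or a blue 3-cycle.

Let $P$ be a longest blue path from a vertex $y\in Y$ to a vertex $x\in X$, subject to two conditions:
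\begin{itemize}
\item if $\ind DX$ has a red arc, then $x$ is the tail of such an arc;
\item if $\ind DY$ has a red arc, then $y$ is the head of such an arc.
\end{itemize}
The path may be a single vertex, and it may pass through $X\cup Y$. It exists because $B$ is strong and contains $V_2$.

There is an arc $xx'$ of $\ind DX$ such that $xx'$ is red or $x'\in V(P)$. If $\ind DX$ has a red arc, this is the first condition. Otherwise let $x'$ be the successor of $x$ on the blue 3-cycle in $\ind DX$. Then $x'\in V(P)$, as $P$ cannot be extended by $xx'$. In the same way, there is an arc $y'y$ of $\ind DY$ such that $y'y$ is red or $y'\in V(P)$.

Now add $t$ to $B$, color $xt$ and $ty$ blue, and color $xx'$ and $y'y$ red; see Figure \ref{fig-exchange}. The last two arcs may be red already, and they may coincide.

The red subdigraph has lost only $xt$ and $ty$, and it contains the paths $xx't$ and $ty'y$. So it is still strong. As for the blue one, adding $t$ and the arcs $xt,ty$ to $B$ gives a strong digraph in which $P$ closes up to a cycle $C$ through $t$. Neither $xx'$ nor $y'y$ is an arc of $C$, since $C$ leaves $x$ by $xt$ and enters $y$ by $ty$. If either of them was blue, then both of its ends lie on $C$, and it can be replaced by a segment of $C$. So the new blue subdigraph is strong as well. It has gained the vertex $t$, which contradicts the choice of $R,B$.
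\end{proof}

\begin{figure}[ht]
\centering
\exchange{bl}{rd}\hspace{0.8cm}\exchange{rd}{bl}
\caption{Before and after the exchange, when $X$ and $Y$ induce disjoint blue 3-cycles. Blue arcs are bold, red arcs are dashed, and $P$ is the horizontal path.}
\label{fig-exchange}
\end{figure}

\noindent{\bf Completing the proof of Theorem \ref{thm-main}.}
\medskip

Deleting an arc at a vertex of $V_1$ changes neither $\ind D{V_2}$ nor the degrees of the other vertices of $V_1$. We apply Lemma \ref{lem-trim} repeatedly, to $D$ and to its converse, and may thus assume that $d^+(t)=d^-(t)=3$ for all $t\in V_1$.

Apply Theorem \ref{thm-mader} to the vertices of $V_1$ one after another. Each new arc has both ends in $V_2$, so the vertices of $V_1$ not yet treated keep their degrees. We obtain a 2-arc-strong directed multigraph $D^*$ on $V_2$. It contains $\ind D{V_2}$ and is therefore semicomplete. Its new arcs stand for pairwise arc-disjoint paths of $D$ through $V_1$. Hence lifting turns arc-disjoint strong subdigraphs of $D^*$ into arc-disjoint strong subdigraphs of $D$. If $D^*$ has a strong arc decomposition, we lift it and finish by Lemma \ref{lem-exchange}.

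Otherwise, by Theorem \ref{thm-multi}, $D^*$ is $S_4$, possibly with parallel arcs added. Here we argue as in \cite{BW}. No arc of the cycle $C=v_1v_2v_3v_4v_1$ has its reverse in $D^*$, so $C$ lies in the semicomplete digraph $\ind D{V_2}$. Lifting the 2-cycles $v_1v_3v_1$ and $v_2v_4v_2$ gives strong subdigraphs $H_1,H_2$ of $D$ that use no arc of $C$. Take any $t\in V_1$. It has three in-neighbors and three out-neighbors among $v_1,\ldots,v_4$, so it has arcs to and from both $\{v_1,v_3\}$ and $\{v_2,v_4\}$. Thus $H_1\cup H_2$, together with $t$ and its arcs, is strong, contains $V_2$ and is arc-disjoint from $C$. Lemma \ref{lem-exchange} completes the proof. \hfill$\square$

\bigskip

The algorithmic form of the theorem follows too.

\begin{thm}\cite{BW}
Under the hypotheses of Theorem \ref{thm-main}, a strong arc decomposition can be found in polynomial time.
\end{thm}

\begin{proof}
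The arcs to delete and the pairs to split off can be found by testing each candidate with flow computations. Theorem \ref{thm-multi} is algorithmic. In Lemma \ref{lem-exchange} a longest path is not needed: take any path satisfying the two conditions, and extend it at its ends along the blue 3-cycles for as long as possible. Each exchange increases $|V(R)|+|V(B)|$, so at most $2|V_1|$ exchanges are made.
\end{proof}

\section{Remarks and an open problem}\label{sec-remarks}

The two lemmas explain the number 3 in Theorem \ref{thm-main}. Lemma \ref{lem-trim} fails for in-degree 3, as one sees by joining $t$ by 2-cycles to all vertices of a 3-cycle. Lemma \ref{lem-exchange} fails for degree 2. Indeed, $S_4$ is a split digraph with $V_1=\{v_1\}$, and the cycle $v_2v_3v_4v_2$ and the remaining five arcs form two strong subdigraphs containing $V_2$.

In both lemmas, the adjacencies that matter are those among the in-neighbors and among the out-neighbors of a single vertex. This suggests removing simplicial vertices one at a time in a larger class of digraphs. The obstacle is that our reduction may leave simplicial vertices of in- or out-degree 2, and we do not know the answer to the following question.

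\begin{problem}
Does every 3-arc-strong digraph whose underlying graph is chordal have a strong arc decomposition?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AHLQW} J. Ai, F. He, Z. Li, Z. Qin and C. Wang, A complete characterization of split digraphs with a strong arc decomposition, arXiv:2408.02260 (2024).

\bibitem{BG} J. Bang-Jensen and G. Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, London, 2009.

\bibitem{BGY} J. Bang-Jensen, G. Gutin and A. Yeo, Arc-disjoint strong spanning subdigraphs of semicomplete compositions, \emph{J. Graph Theory} 95 (2020), 267--289. Numbering as in arXiv:1903.12225.

\bibitem{BHY} J. Bang-Jensen, F. Havet and A. Yeo, Spanning eulerian subdigraphs in semicomplete digraphs, \emph{J. Graph Theory} 102 (2023); arXiv:1905.11019.

\bibitem{BH} J. Bang-Jensen and J. Huang, Decomposing locally semicomplete digraphs into strong spanning subdigraphs, \emph{J. Combin. Theory Ser. B} 102 (2012), 701--714.

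\bibitem{BW} J. Bang-Jensen and Y. Wang, Strong arc decompositions of split digraphs, arXiv:2309.06904 (2023).

\bibitem{BY} J. Bang-Jensen and A. Yeo, Decomposing $k$-arc-strong tournaments into strong spanning subdigraphs, \emph{Combinatorica} 24 (2004), 331--349.

\bibitem{Mader} W. Mader, Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen, \emph{European J. Combin.} 3 (1982), 63--67.

\bibitem{ZBG} J. Zhou, J. Bang-Jensen and Y. Gao, Sparse arc-disjoint spanning strong subdigraphs in dense digraphs, arXiv:2612.07611 (2026).

\end{thebibliography}
\end{document}
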